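\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{example}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\C}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathfrak F}
\newcommand{\LL}{\mathfrak L}
\newcommand{\DD}{\mathfrak D}
\newcommand{\Sp}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\bq}{\mathsf q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
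\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Spectral extension beyond the linear quantum groups]
{Spectral extension of the cotangent bundle\\ beyond the linear quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaev and Pyatov extended the Heisenberg double of $GL_q(n)$ type by the eigenvalues of its matrix of vector fields. These eigenvalues obey Weyl relations with the spectral components of the matrix of quantized functions. We show that this phenomenon does not depend on the type of the R-matrix. A spectral extension exists for every finitely generated coquasitriangular Hopf algebra whose reflection equation algebra is semiprime Goldie. It contains the original double, and its Weyl relations are given, up to unipotent factors, by a symmetric bicharacter of a lattice. No Hecke condition, root system or genericity of parameters is assumed. Examples show that neither the semiprimeness nor the unipotent factors can be omitted. For $q$ not a root of unity we construct the extension explicitly for all skew invertible Hecke R-matrices, including the $GL(m|n)$ types, and for the Drinfeld--Jimbo quantum groups of all types.
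\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Heisenberg double of a quantum group \cite{AF,STS} quantizes the functions on the cotangent bundle of a Lie group. It is generated by a matrix $T$ of quantized functions and a matrix $L$ of quantized vector fields. The second matrix satisfies the reflection equation, and the two are tied by the relation $\gamma^2T_1L_2=RL_1RT_1$. If the R-matrix $R$ is of $GL_q(n)$ type, then $L$ obeys a Cayley--Hamilton identity. Isaev and Pyatov \cite[subsection 3.3]{IP} adjoined its roots $q\mu_1,\dots,q\mu_n$ to the double by means of the Weyl relations
\begin{equation}\label{IP}
\gamma^2\,(P^\beta T)\,\mu_\alpha=q^{2\delta_{\alpha\beta}}\,\mu_\alpha\,(P^\beta T),
\end{equation}
where $P^\beta$ are the spectral projectors of $L$. From this spectral extension they obtained dynamical R-matrices and an evolution operator of the $q$-deformed top. They posed the same extension problem for the orthogonal and symplectic quantum groups and for the linear supergroups. They also raised the possibility of a spectral extension for a general quasi-triangular Hopf algebra.

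\smallskip
Inside the reflection equation algebra the spectrum of $L$ is well understood for the classical series. See \cite{GPS1,GPS2} for the $GL(m|n)$ types, \cite{OP} for the orthogonal and symplectic types, and the recent paper \cite{GSZ} for the values of the spectral variables in representations. For the Drinfeld--Jimbo quantum groups at generic $q$, the characteristic identities \cite{GZB} and the shifts of highest weights behind dynamical quantum groups \cite{EV,KS} indicate what should replace \eqref{IP}. These works rely on a polynomial identity of low degree for $R$, or on a root system. We know of no earlier result on how the eigenvalues of $L$ permute with $T$ for a general R-matrix. Even for the $GL_q(n)$ type, the proof in \cite{IP} is a consistency check and does not address whether the double embeds in its extension.

\smallskip
Our aim is to remove the restriction on the type of $R$. We take any finitely generated coquasitriangular Hopf algebra over $\C$ and assume only that its reflection equation algebra is semiprime Goldie. This holds, for example, if that algebra is semiprime Noetherian, or is a domain of subexponential growth. We embed the Heisenberg double in an algebra with commuting spectral variables $\mu_\alpha$, such that the eigenvalues of $L$ are constant multiples of the $\mu_\alpha$ and
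\[
(P^\beta T)\,\mu_\alpha=q_{\alpha\beta}\,\mu_\alpha\,u_\alpha\,(P^\beta T),
\qquad q_{\alpha\beta}=q_{\beta\alpha}\in\C^*,
\]
with unipotent matrices $u_\alpha$. This is the main result, theorem \ref{main}. Roots of unity and non-semisimple categories of comodules are allowed.

The difficulty is that no torus or weight lattice is given, and both have to be recovered from the reflection equation. Permutation with $T$ defines a random walk on central characters, whose steps are labelled by eigenvalues of $L$. The determinants of $L_1$ and $RL_1R$ differ by a constant, and this gives a balance condition for two successive steps. Such a use of determinants goes back to Vafa's theorem \cite{Va,AM,E}, and the graph of central characters is modelled on the theory of Harish-Chandra subalgebras \cite{DFO}. The new point is that the balance condition alone forces the eigenvalues to change by constant factors, and forces these factors to form a symmetric bicharacter.

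\smallskip
Section \ref{sec2} fixes the notation. In section \ref{sec3} we construct the random walk, the lattice and the bicharacter, and then prove the main theorem. Two lemmas on Markov chains are postponed to the appendix. Section \ref{sec4} treats the families named in \cite{IP}, for $q$ not a root of unity. Our second result, theorem \ref{super}, gives the extension and the embedding for every skew invertible Hecke R-matrix, with no ring-theoretic hypothesis. Corollary \ref{DJ} gives the formulas for the Drinfeld--Jimbo groups, including the orthogonal and symplectic ones. In these families $u_\alpha=I$.

\smallskip
One would like to have theorem \ref{main} with no hypothesis and with $u_\alpha=I$. Both strengthenings are false, see subsection \ref{sharp}. We leave open the case of a semiprime reflection equation algebra which is not Goldie and is not covered by theorem \ref{super}. We also do not determine the smallest set of denominators that the extension needs.

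\section{R-matrices and Heisenberg doubles}\label{sec2}

\subsection{Quantized functions}

Throughout, $\FF$ is a coquasitriangular Hopf algebra over $\C$, and comodules are finite dimensional. We refer to \cite{Ma} for the general theory. A comodule $X$ has an invertible matrix of coefficients $T_X\in\End X\otimes\FF$, and
\[
T_{X\otimes Y}=(T_X)_1(T_Y)_2,\qquad T_{X^*}=(T_X^{-1})^t .
\]
The subscripts $1,2$ label tensor factors. The braiding is denoted by $R_{X,Y}:X\otimes Y\to Y\otimes X$. It is skew invertible, and it provides an isomorphism $X^{**}\cong X$.

We assume that $\FF$ is generated by the entries of $T=T_V$ and $T^{-1}$ for some comodule $V$. The basic example is the RTT algebra, extended by $T^{-1}$, of any R-matrix such that $R^{\pm1}$ are skew invertible. There one takes $R_{V,V}=\gamma^{-1}R$ with $\gamma\in\C^*$. Put
\[
U=V\oplus V^* .
\]
Then $U^*\cong U$, and every comodule is a subquotient of a direct sum of tensor powers of $U$.

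By an \emph{action} of $\FF$ on an algebra $Q$ we mean a structure of a left module algebra. Letting the entries of $T_X$ act, one identifies it with a family of unital homomorphisms $\phi_X:Q\to\End X\otimes Q$ such that
\begin{equation}\label{action}
\phi_\C=\mathrm{id},\qquad f\,\phi_X(b)=\phi_Y(b)\,f,\qquad
\phi_{X\otimes Y}(b)=\phi_X(\phi_Y(b))
\end{equation}
for all comodule maps $f:X\to Y$. In the last formula $\phi_X$ is applied to the entries of a matrix, and $X$ becomes the first tensor factor. The smash product $Q\,\sharp\,\FF$ is the space $Q\otimes\FF$ with the rule $T_Xb=\phi_X(b)T_X$.

\begin{lem}\label{dual}
For central elements $z_i,z'_i\in Q$ one has $\sum_i z_i\phi_X(z'_i)=0$ if and only if $\sum_i z'_i\phi_{X^*}(z_i)=0$.
\end{lem}

\begin{proof}
In the smash product the first sum equals $T_X\sum_i z'_iT_X^{-1}z_i$. The transpose of $\sum_i z'_iT_X^{-1}z_i$ is the second sum multiplied by $T_{X^*}$.
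\end{proof}

\subsection{Quantized vector fields and differential operators}

\begin{defin}
The \emph{reflection equation algebra} $\LL$ of $\FF$ is generated by the entries of matrices $L_X\in\End X\otimes\LL$ subject to
\begin{equation}\label{RE}
L_\C=1,\qquad fL_X=L_Yf,\qquad
L_{X\otimes Y}=(L_X)_1R_{Y,X}(L_Y)_1R_{Y,X}^{-1}
\end{equation}
for all comodule maps $f:X\to Y$. The algebra $\FF$ acts on $\LL$ by
\begin{equation}\label{phiL}
\phi_X(L_Y)=R_{Y,X}(L_Y)_1R_{X,Y}.
\end{equation}
The \emph{Heisenberg double} is $\DD=\LL\,\sharp\,\FF$.
\end{defin}

Thus $\LL$ is Majid's transmutation of $\FF$. For the $GL_q(n)$ type, $\DD$ is the double of \cite{IP} with both determinants inverted. Taking a braiding for $f$ in \eqref{RE} gives the reflection equation. In view of \eqref{phiL} it says that
\begin{equation}\label{comm}
L_X\ \text{ commutes with }\ \phi_X(\LL).
\end{equation}

\subsection{Points and components}\label{points}

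All algebras to which the following is applied have at most the cardinality of the continuum. Fix an algebraically closed field $\Omega\supset\C$ of larger transcendence degree, and put $\cG=\Aut(\Omega/\C)$. A \emph{point} of a commutative Artinian algebra $A$ is a $\C$-algebra homomorphism $A\to\Omega$. The group $\cG$ has finitely many orbits on the points, one for each maximal ideal. By Galois theory, the quotient of $A$ by its nilradical is the algebra of $\cG$-equivariant $\Omega$-valued functions on the points. If $A$ is finite over a subalgebra, every point of the subalgebra extends to $A$.

Let $\FF$ act on $Q$, and let $K\subset Q$ be a central subalgebra which is a finite product of fields. Denote by
\[
K_X=K\,\phi_X(K)\subset\End X\otimes Q
\]
the commutative algebra generated by $K$ and $\phi_X(K)$. Suppose that $K_U$ is finite over $K$. Two points $x,x'$ of $K$ are \emph{adjacent} if $x=c|_K$ and $x'=c\circ\phi_U$ for some point $c$ of $K_U$. This relation is symmetric by lemma \ref{dual}, since $U^*\cong U$. The classes of the equivalence relation that it generates are called \emph{components}.

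\begin{lem}\label{tower}
In this situation every $K_X$ is finite over $K$. For each point $c$ of $K_X$, the points $c|_K$ and $c\circ\phi_X$ lie in one component.
\end{lem}

\begin{proof}
Let $X=U^{\otimes k}$. The algebras $\phi_{U^{\otimes j}}(K)$, $0\le j\le k$, acting in the first $j$ factors, commute by \eqref{action}. Two consecutive ones generate $\phi_{U^{\otimes j}}(K_U)$, which is finite over $\phi_{U^{\otimes j}}(K)$. Hence all of them generate a finite $K$-algebra. Extending $c$ to it gives a chain of adjacent points. The general case follows, because $K_{X\oplus Y}\subset K_X\times K_Y$, and $K_X$ maps onto $K_Y$ when $Y$ is a subquotient of $X$.
\end{proof}

\section{Spectral extension for a general R-matrix}\label{sec3}

In subsections \ref{loc}--\ref{weights} we assume that $\LL$ is semiprime right Goldie. By Goldie's theorem \cite[chapter 2]{MR} this means that it has a semisimple Artinian classical right ring of fractions $Q$. The center $K$ of $Q$ is a finite product of fields.

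\subsection{The ring of fractions}\label{loc}

Part (a) below is close to the results of \cite{SV} on extending Hopf actions to rings of fractions. We include its short proof.

\begin{prop}\label{finite}
\begin{enumerate}
\item[(a)] The action of $\FF$ extends to $Q$.
\item[(b)] The centralizer $\cE_X$ of $\phi_X(Q)$ in $\End X\otimes Q$ is finite over $K$.
\item[(c)] The matrix $L_X$ is an invertible element of $\cE_X$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The map $v\otimes b\mapsto\phi_X(b)v$ of $X\otimes\LL$ to itself is the action of the matrix $T_X$, so it is bijective. Thus $X\otimes\LL$ is a free left $\LL$-module via $\phi_X$. If $b$ is regular, $\phi_X(b)$ is therefore injective on $X\otimes\LL$. Taking common right denominators, we see that it is injective on $X\otimes Q$. It is then invertible, since $Q$ is Artinian. So $\phi_X$ extends to $Q$, and \eqref{action} persists.

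(b) Let $\iota\in X\otimes X^*$ be the canonical invariant tensor. For $f\in\cE_X$ the column $v=f_1\iota$ determines $f$ and satisfies $\phi_{X\otimes X^*}(b)v=vb$. Hence $\cE_X$ embeds $K$-linearly in the space of bimodule maps $Q\to X\otimes X^*\otimes Q$. The target has finite length. The source is a finite sum of simple bimodules, whose endomorphism rings are the field factors of $K$. So this space is finite over $K$.

(c) We have $L_X\in\cE_X$ by \eqref{comm}. By \eqref{RE}, $\iota=L_{X\otimes X^*}\iota=(L_X)_1v$ for some $v\in X\otimes X^*\otimes\LL$. Read as a square matrix, $v$ is a right inverse of $L_X$. Over an Artinian ring it is a two-sided inverse.
\end{proof}

\subsection{The spectral graph}\label{graph}

In this subsection and the next we write $L=L_U$, $R=R_{U,U}$ and $\phi=\phi_U$. The algebra
\[
\cA=K_U[L]\subset\cE_U
\]
is commutative and finite over $K$. In particular, subsection \ref{points} applies.

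We define a directed graph. Its vertices are the points of $K$ and its edges are the points of $\cA$. An edge $e$ goes from $x=e|_K$ to $x'=e\circ\phi$. So there is an edge $x\to x'$ exactly when $x$ and $x'$ are adjacent. The \emph{eigenvalue} and the \emph{weight} of $e$ are
\[
\xi_e=e(L)\in\Omega^*,\qquad w_e=\xi_e\C^*\in\Omega^*/\C^* .
\]
The group $\Omega^*/\C^*$ is a vector space over $\QQ$, and we write it additively.

Fix $x$ and a field $E\subset\Omega$, finite over $x(K)$, which contains the images of all edges leaving $x$. The algebra $Q_x=E\otimes_{x,K}Q$ is simple Artinian. The primitive idempotents $P_e$ of $E\otimes_{x,K}\cA\subset\End U\otimes Q_x$ correspond to the edges leaving $x$. With $M=U\otimes Q_x$, regarded as a right $Q_x$-module, put
\[
p_e=\operatorname{length}(P_eM)/\operatorname{length}(M)>0 .
\]
We call such a ratio the relative rank of an idempotent. Unital homomorphisms of simple Artinian rings preserve relative ranks, since all primitive idempotents of such a ring are conjugate. So $p_e$ does not depend on $E$.

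The numbers $p_e$ are the transition probabilities of a random walk. They are $\cG$-invariant, so they take finitely many values and have a positive lower bound.

\begin{prop}\label{balance}
\begin{enumerate}
\item[(a)] For all vertices $x,x''$ and all $\zeta\in\Omega^*$,
\begin{equation}\label{bal}
\sum p_e\,p_{e'}\,(w_{e'}-w_e)=0,
\end{equation}
where the sum is over the paths $x\xrightarrow{e}x'\xrightarrow{e'}x''$ with $\xi_e\xi_{e'}=\zeta$.
\item[(b)] Every edge $e$ can be followed by an edge $e'$ with $w_{e'}=-w_e$.
\end{enumerate}
\end{prop}

\begin{proof}
Enlarge $E$ so that it contains the images of the edges of all two-step paths from $x$, and so that the finite dimensional algebra $\cB=E\otimes_{x,K}\cE_{U\otimes U}$ is split. The algebra $\cB$ acts on $M^{(2)}=U\otimes U\otimes Q_x$. It contains $R$ and two commuting images of $\cA$, given by $a\mapsto a_1$ and $a\mapsto\phi(a)$. These maps send $L$ to $L_1$ and to $RL_1R$. Let $P_{e,e'}\in\cB$ be the joint spectral idempotents of the two images. Since $\phi(z)_1=\phi(zI)$ for $z\in K$, the idempotent $P_{e,e'}$ vanishes unless $e'$ starts at the end $x'$ of $e$.

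We claim that otherwise its relative rank on $M^{(2)}$ is $p_ep_{e'}$. Filter $P_eM$ by the powers of the radical of $E\otimes_K\cA$. The filtration is stable under $\phi(Q)$. On each nonzero layer $M'$ the algebra $\phi(K)$ acts through $x'$, so $\phi$ induces a unital homomorphism
\[
Q_{x'}=E\otimes_{x',K}Q\longrightarrow\End_{Q_x}(M').
\]
Adjacency is symmetric, so $E$ is finite over $x'(K)$, and both rings are simple Artinian. On $M'\otimes U$ the second image of $\cA$ acts through $\End U\otimes Q_{x'}$. Hence its $e'$-idempotent has relative rank $p_{e'}$ there. Summing over the layers proves the claim.

(a) By the reflection equation, $\Xi=L_1RL_1R$ commutes with $L_1$ and $R$. The algebra $\phi_{U\otimes U}(K)$ is central in $\cB$. The sum $P$ of the $P_{e,e'}$ over the paths in \eqref{bal} is a joint spectral idempotent of $\Xi$ and $\phi_{U\otimes U}(K)$. So $P$ also commutes with $L_1$ and $R$.

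Let $S$ be a simple $\cB$-module. On the space $PS$ we have
\[
\det(RL_1R)=(\det R)^2\det L_1 .
\]
Here $\det R\in\C^*$, because $R$ is annihilated by a polynomial with complex coefficients. Passing to $\Omega^*/\C^*$ we obtain
\begin{equation}\label{detS}
\sum \dim_E(P_{e,e'}S)\,(w_{e'}-w_e)=0 .
\end{equation}
Relative rank on $M^{(2)}$ is an additive, conjugation invariant function of an idempotent of $\cB$. It therefore has the form $P'\mapsto\sum_Sm_S\dim_E(P'S)$, where $m_S\in\QQ$ is its value on a primitive idempotent belonging to $S$. Summing \eqref{detS} with the coefficients $m_S$ gives \eqref{bal}.

(b) Let $\iota\in U\otimes U$ be a nondegenerate invariant tensor. We have $\Xi=L_{U\otimes U}R^2$, where $L_{U\otimes U}$ commutes with $R$ and fixes $\iota$. Hence $f(\Xi)\iota=0$ for the minimal polynomial $f$ of $R^2$. The column $(P_e)_1\iota$ is nonzero and is also killed by $f(\Xi)$. So $\Xi$ has a complex eigenvalue on the image of $(P_e)_1$. This means that $\xi_e\xi_{e'}\in\C^*$ for some $e'$ following $e$.
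\end{proof}

\subsection{The weight lattice and its bicharacter}\label{weights}

Fix a component $\cO$.

\begin{prop}\label{stable}
The set $\Sigma$ of weights of the edges leaving a vertex $x\in\cO$ does not depend on $x$, and $\Sigma=-\Sigma$.
\end{prop}

\begin{proof}
Choose a $\QQ$-linear map $\ell:\Omega^*/\C^*\to\RR$ which is injective on the finitely many weights at $x$ and at its neighbours. By \eqref{bal}, lemma \ref{lemA} applies to the labels $\ell(w_e)$. So the first and the second step of the walk started at $x$ have the same distribution of weights. Hence every weight at a neighbour of $x$ is a weight at $x$. Symmetry of adjacency gives the first assertion, and proposition \ref{balance}(b) gives the second.
\end{proof}

Let $\Lambda\subset\Omega^*/\C^*$ be the lattice generated by $\Sigma$, and let $\Gamma\subset\cG$ be the stabilizer of $\cO$. The group $\Gamma$ has finitely many orbits on $\cO$. For $x\in\cO$ let $E_x\subset\Omega$ be the field generated by $x(K)$ and the eigenvalues of the edges leaving $x$. It is finite over $x(K)$.

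\begin{prop}\label{bichar}
There are a subgroup $\Gamma_0\subset\Gamma$ of finite index, a symmetric bicharacter $\bq:\Lambda\times\Lambda\to\C^*$, and $\Gamma_0$-equivariant functions $\mu^\lambda:\cO\to\Omega^*$, $\lambda\in\Lambda$, with the following properties.
\begin{enumerate}
\item[(a)] The stabilizer of $x\in\cO$ in $\Gamma_0$ is $\Aut(\Omega/E_x)$.
\item[(b)] The class of $\mu^\lambda(x)$ in $\Omega^*/\C^*$ is $\lambda$.
\item[(c)] $\mu^\lambda(x')=\bq(w_e,\lambda)\,\mu^\lambda(x)$ for every edge $e:x\to x'$.
\end{enumerate}
\end{prop}

\begin{proof}
Lift $\Lambda$ to $\Omega^*$ by a homomorphism $\lambda\mapsto t^\lambda$. By proposition \ref{stable}, $\Gamma$ permutes $\Sigma$. The subgroup $\Gamma_1$ fixing $\Sigma$ pointwise has finite index. It acts by $g(t^\lambda)=\chi_g(\lambda)t^\lambda$, where $\chi:\Gamma_1\to\Hom(\Lambda,\C^*)$ is a homomorphism.

The stabilizer of a vertex in $\Gamma_1$ permutes the eigenvalues at that vertex. Together with $\C^*$ these eigenvalues generate all the $t^\lambda$, so the stabilizer has finite image under $\chi$. Further, $\Gamma_1$ acts with finitely many orbits on a connected locally finite graph, so it is generated by a vertex stabilizer and finitely many other elements. Hence $\chi(\Gamma_1)$ is finitely generated.

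Choose a complement $C$ to the roots of unity in $\C^*$. It is a vector space over $\QQ$. Put
\[
\Gamma_0=\{g\in\Gamma_1:\ \chi_g(\Lambda)\subset C\}.
\]
The quotient $\Gamma_1/\Gamma_0$ is a finitely generated abelian torsion group, so it is finite. If $g\in\Gamma_0$ fixes $x$, then $\chi_g$ has finite order, so $\chi_g=1$ and $g$ fixes $E_x$. Conversely, an automorphism fixing $E_x$ fixes $x$ and all the $t^\lambda$. This proves (a).

Choose representatives $x_i$ of the $\Gamma_0$-orbits in $\cO$. By (a), the formula $m^\lambda(gx_i)=g(t^\lambda)$, $g\in\Gamma_0$, defines equivariant functions on $\cO$. For an edge $e:x\to x'$ write
\[
m^\lambda(x')=\beta_e(\lambda)\,m^\lambda(x),\qquad
\xi_e=\kappa_e\,m^{w_e}(x),
\]
with $\beta_e\in\Hom(\Lambda,C)$ and $\kappa_e\in\C^*$. The labels $p_e,w_e,\beta_e,\kappa_e$ are $\Gamma_0$-invariant. Form a finite graph whose vertices are the indices $i$. Its edges from $i$ to $j$ are the edges from $x_i$ to the orbit of $x_j$. This graph is strongly connected.

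For a path $x\xrightarrow{e}x'\xrightarrow{e'}x''$ we have
\[
\xi_e\xi_{e'}=\kappa_e\kappa_{e'}\,\beta_e(w_{e'})\,m^{w_e+w_{e'}}(x).
\]
So, for fixed $x$, the pair $(x'',\xi_e\xi_{e'})$ determines
\[
w_e+w_{e'},\qquad \beta_e\beta_{e'},\qquad \kappa_e\kappa_{e'}\beta_e(w_{e'}).
\]
Let $\nu:\C^*\to\RR$ be any homomorphism. By \eqref{bal} and proposition \ref{stable}, the finite graph with the labels $b_e=\nu\circ\beta_e$ and $c_e=\nu(\kappa_e)$ satisfies the hypotheses of lemma \ref{lemB}. For a closed path $\pi$ let $w_\pi$ be the sum of the $w_e$, and $\beta_\pi$ the product of the $\beta_e$, along $\pi$. The lemma says that the $w_\pi$ span $\Lambda\otimes\RR$, and that
\[
\nu(\beta_\pi(\lambda))=B_\nu(w_\pi,\lambda)
\]
for a symmetric bilinear form $B_\nu$.

Choose closed paths $\pi_k$ whose weights form a basis of $\Lambda\otimes\QQ$. Define a $\QQ$-bilinear map $\bq$ with values in $C$ by $\bq(w_{\pi_k},\cdot)=\beta_{\pi_k}$. Then $\nu\circ\bq=B_\nu$ for every $\nu$. The maps $\nu$ separate the elements of $C$. Hence $\bq$ is symmetric, and $\beta_\pi=\bq(w_\pi,\cdot)$ for all closed paths $\pi$.

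Thus the characters $\beta_e/\bq(w_e,\cdot)$ have trivial product along every closed path. So there are characters $\tau_i$ of $\Lambda$ with $\beta_e/\bq(w_e,\cdot)=\tau_i/\tau_j$ for each $e:i\to j$. The functions $\mu^\lambda(x)=\tau_i(\lambda)m^\lambda(x)$, $x\in\Gamma_0x_i$, satisfy (b) and (c).
\end{proof}

\subsection{Construction of the extended double}

The next proposition produces the extended algebra as a smash product, so that no collapse of relations can occur. It does not use the Goldie condition.

\begin{prop}\label{extend}
Let $Q$ and $K$ be as in subsection \ref{points}, and let $\Sp\supset K$ be a reduced commutative algebra, finite over $K$. Suppose that the points of $\Sp$ are partitioned into subsets, called sheets, which are permuted by $\cG$. Suppose also that restriction to $K$ maps each sheet bijectively onto a component. Then the action of $\FF$ extends to $\Sp\otimes_KQ$ in such a way that
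\[
\phi_X(\Sp)\subset\overline K_X:=\Sp\otimes_KK_X,
\]
and for every point $c$ of $\overline K_X$ the points $c|_\Sp$ and $c\circ\phi_X$ lie on one sheet.
\end{prop}

\begin{proof}
The algebra $\Sp$ is \'etale over $K$. So a $K$-algebra homomorphism from $\Sp$ to a commutative algebra modulo a nilpotent ideal lifts uniquely to that algebra.

Let $c$ be a point of $\overline K_X$. By lemma \ref{tower}, the sheet of $c|_\Sp$ contains exactly one point $y_c$ over $c\circ\phi_X|_K$. The map $c\mapsto y_c$ is $\cG$-equivariant. It therefore defines a homomorphism from $\Sp$ to $\overline K_X$ modulo the nilradical, which extends $\phi_X|_K$. Let $\phi_X:\Sp\to\overline K_X$ be its unique lift extending $\phi_X|_K$. Since $\overline K_X$ commutes with $\phi_X(Q)$, we get a homomorphism $\phi_X$ on $\Sp\otimes_KQ$.

It remains to check \eqref{action}. Uniqueness of the lift gives $\phi_\C=\mathrm{id}$ and $\phi_{X\oplus Y}=\phi_X\oplus\phi_Y$. A comodule map $X\to Y$, viewed as an endomorphism of $X\oplus Y$, commutes with $\overline K_{X\oplus Y}$. This gives the second identity.

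Both $\phi_X\circ\phi_Y$ and $\phi_{X\otimes Y}$ map $\Sp$ to the commutative finite $K$-algebra generated by $\Sp$, $\phi_X(K)$ and $\phi_{X\otimes Y}(K)$. They agree on $K$. Let $c$ be a point of this algebra. Then $c\circ\phi_X$ is a point of $\overline K_Y$. Hence the restrictions to $\Sp$ of
\[
c,\qquad c\circ\phi_X,\qquad c\circ\phi_X\circ\phi_Y,\qquad c\circ\phi_{X\otimes Y}
\]
lie on one sheet. The last two lie over the same point of $K$, so they coincide. The two homomorphisms thus agree modulo the nilradical, and therefore they agree.
\end{proof}

We return to the notation $T=T_V$, $L=L_V$.

\begin{theor}\label{main}
Let $\FF$ be a finitely generated coquasitriangular Hopf algebra over $\C$ whose reflection equation algebra $\LL$ is semiprime right Goldie. Let $Q$ be the ring of fractions of $\LL$ and let $K$ be the center of $Q$. There is a reduced commutative algebra $\Sp\supset K$, finite over $K$, such that the action of $\FF$ extends to $\Sp\otimes_KQ$, and the algebra
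\[
\overline\DD=(\Sp\otimes_KQ)\,\sharp\,\FF\ \supset\ \DD
\]
has the following properties. There are invertible elements $\mu_1,\dots,\mu_r\in\Sp$ and orthogonal idempotent matrices $P^1,\dots,P^r\in\Sp[L]$ with sum $I$ such that
\begin{equation}\label{CH}
P^\beta\prod_{j}\,(L-c_{\beta j}\,\mu_\beta I)=0
\end{equation}
for some finite collections of constants $c_{\beta j}\in\C^*$, and
\begin{equation}\label{Weyl}
(P^\beta T)\,\mu_\alpha=q_{\alpha\beta}\,\mu_\alpha\,u_\alpha\,(P^\beta T),
\qquad q_{\alpha\beta}=q_{\beta\alpha}\in\C^* .
\end{equation}
Here $u_\alpha\in\Sp\otimes_KK_V$ are unipotent matrices, commuting with each other and with $L$. If $K_V$ is reduced, then $u_\alpha=I$.
\end{theor}

\begin{proof}
Suppose first that $\cG$ permutes the components transitively. Fix a component $\cO$ and apply proposition \ref{bichar}. Let $\Sp$ be the algebra of $\Gamma_0$-equivariant functions $\cO\to\Omega$. It contains $K$ through $z\mapsto(x\mapsto x(z))$. By property (a), $\Sp\cong\prod_iE_{x_i}$, so it is reduced and finite over $K$.

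Every point of $\Sp$ has the form $g\circ\ev_x$, where $g\in\cG$ and $\ev_x$ is evaluation at $x\in\cO$. Take as sheets the $\cG$-translates of the set $\{\ev_x:x\in\cO\}$, which is $\Gamma_0$-stable. Each translate maps bijectively onto a component. To see that they form a partition, let $g\circ\ev_x=\ev_{x'}$. Comparing kernels gives $x'=g_0x$ with $g_0\in\Gamma_0$. Then $g_0^{-1}g$ fixes $E_x$, so $g\in\Gamma_0$ by (a). Proposition \ref{extend} now yields the algebra $\overline\DD$. It contains $\DD$ because $\LL\subset Q\subset\Sp\otimes_KQ$.

Index the spectral variables by the weights: $\mu_\alpha=\mu^\alpha$, $\alpha\in\Sigma$. Put $q_{\alpha\beta}=\bq(\alpha,\beta)$. Every point of $\Sp\otimes_K\cA$ is conjugate to a point $c=(\ev_x,e)$, where $e:x\to x'$ is an edge in $\cO$. For such a point $c\circ\phi_U=\ev_{x'}$. By (b) and (c),
\begin{equation}\label{values}
c(\mu_\beta^{-1}L_U)\in\C^*\iff\beta=w_e,\qquad
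c(\phi_U(\mu_\alpha))=\bq(\alpha,w_e)\,c(\mu_\alpha).
\end{equation}
Let $P^\beta\in\Sp[L_U]$ be the idempotent supported on the $\cG$-stable set of points where $\mu_\beta^{-1}L_U$ takes a complex value. By \eqref{values} these idempotents are orthogonal and sum to $I$. Only finitely many such complex values occur, because there are finitely many orbits of points. Repeating each of them often enough gives \eqref{CH} for $L_U$. Again by \eqref{values},
\[
\phi_U(\mu_\alpha)=\mu_\alpha u_\alpha\sum_\beta q_{\alpha\beta}P^\beta ,
\]
where $u_\alpha$ equals $1$ at every point. Thus $u_\alpha$ is the unipotent factor in the Jordan decomposition of $\phi_U(\mu_\alpha)$, and it belongs to $\overline K_U$.

Now restrict all matrices to the summand $V$ of $U$; some $P^\beta$ may become zero. Multiplying $T\mu_\alpha=\phi_V(\mu_\alpha)T$ by $P^\beta$ gives \eqref{Weyl}. If $K_V$ is reduced, so is its \'etale extension $\overline K_V$, and $u_\alpha=I$.

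In general $\cG$ has finitely many orbits on the components. Choose a component in each orbit, and let $\Sp$ be the product of the algebras constructed above, with the sheets of all the factors. Extend each $\mu_\alpha$ by $1$, and each $P^\beta$ by $0$, to the other factors. Put $q_{\alpha\beta}=1$ when $\alpha$ and $\beta$ belong to different factors. The same proof applies.
\end{proof}

\begin{rem}
For a Drinfeld--Jimbo quantum group, $\LL$ is a Noetherian domain at generic $q$ and at roots of unity of odd order (prime to $3$ in type $G_2$), see \cite{VY,BR}. So the theorem applies in these cases.
\end{rem}

\subsection{Two examples}\label{sharp}

\begin{example}
\emph{The unipotent factors are needed.} Let $\FF=\C[t^{\pm1},y]$ be the algebra of functions on $\C^*\times\C$. Take $V=\C^2$ and $T=t(1+yN)$, where $N\neq0=N^2$. Let $h$ and $N$ denote also the generators of the two factors of the group. The bicharacter $\exp(h\otimes N+N\otimes h)$ defines a braiding, and $R_{V,V}$ is the flip composed with $(1+N)\otimes(1+N)$. Here $\LL=\C[\mu^{\pm1},l]$ is a commutative domain and $L=\mu(1+lN)$. Formula \eqref{phiL} gives
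\[
T\mu=\mu\,(1+2N)\,T .
\]
By \eqref{CH}, on each field factor of $\Sp$ the element $\mu$ is a constant multiple of a spectral variable. If all $u_\alpha$ were trivial, $\phi_V(\mu)$ would be semisimple, which it is not.
\end{example}

\begin{example}
\emph{Semiprimeness is needed.} Write the elements of the supergroup $SL(1|1)$ as $a(1+\vartheta e)(1+\eta f)$, where $e=E_{12}$, $f=E_{21}$, and $\vartheta,\eta$ are odd coordinates. Under conjugation $e$ acts by the vector field $\partial=\pm\eta\,a\,\partial/\partial a$.

Let $G$ be the product of two copies of this supergroup. The elements $e_1,e_2$ span an odd abelian subalgebra, so $1+e_1\otimes e_2$ is a Drinfeld twist. Use it to twist the forgetful functor on the symmetric category of representations of $G$ in superspaces. Let $\FF$ be the resulting cotriangular Hopf algebra.

Before the twist, $\LL$ is the algebra of functions on $G\rtimes\mathbb Z_2$, with $G$ acting by conjugation. The twist changes its product by means of this action. So $\LL$ is Noetherian, and it has a direct factor
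\[
\C[a_1^{\pm1},a_2^{\pm1}]\otimes{\textstyle\bigwedge}(\vartheta_1,\eta_1,\vartheta_2,\eta_2),
\qquad b*b'=bb'\pm\partial_1(b)\,\partial_2(b').
\]
This factor has an Artinian ring of fractions, obtained by allowing rational functions of $a_1,a_2$. Let $z$ be a central element of that ring, and let $z_0(a_1,a_2)$ be its reduction modulo the odd coordinates. The lowest term of $z*a_2-a_2*z$ is $\pm\eta_1\eta_2a_1a_2\,\partial z_0/\partial a_1$. The commutator with $a_1$ is similar. Hence $z_0\in\C$.

On the other hand, in the sum of the two vector representations $L$ reduces to $\mathrm{diag}(a_1,a_1,a_2,a_2)$. So $L$ is not integral over the center, and \eqref{CH} fails for every finite extension of the center.
\end{example}

\section{Explicit spectral extensions}\label{sec4}

\subsection{A criterion}

When the Weyl factors are known, it is enough to invert central elements, and $\Sp$ can be taken to be a field. Let $\Lambda$ be a lattice and let $\Sp$ be the field of fractions of its group algebra, with monomials $\mu^\lambda$. Let $W\subset GL(\Lambda)$ be a finite group. A \emph{rescaling} is an automorphism of $\Sp$ which multiplies the monomials by constants.

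\begin{prop}\label{crit}
Let $\FF$ act on an algebra $B$. Suppose that $B$ is torsion free over a central subalgebra $Z$ which is a domain with field of fractions $K=\Sp^W$. Suppose that in $\End V\otimes(\Sp\otimes_ZB)$ one has
\begin{equation}\label{shift}
\phi_V(z)=\sum_\beta\sigma_\beta(z)P^\beta,\qquad z\in Z,
\end{equation}
where $\sigma_\beta$ are rescalings and $P^\beta$ are orthogonal idempotents with sum $I$. Then the action extends to $\Sp\otimes_ZB$. The algebra $(\Sp\otimes_ZB)\,\sharp\,\FF$ contains $B\,\sharp\,\FF$, and in it
\[
(P^\beta T)\,s=\sigma_\beta(s)\,(P^\beta T),\qquad s\in\Sp .
\]
\end{prop}

\begin{proof}
Let $A$ be the image of the homomorphism
\[
K\otimes_\C Z\to\prod_{\beta,\pm}\Sp,\qquad
z\otimes z'\mapsto\bigl(z\,\sigma_\beta^{\pm1}(z')\bigr)_{\beta,\pm}.
\]
Take $\sum z_i\otimes z'_i$ in its kernel, and clear denominators so that $z_i\in Z$. By \eqref{shift} and torsion freeness, both $\sum z_i\phi_V(z'_i)$ and $\sum z'_i\phi_V(z_i)$ vanish. By lemma \ref{dual}, $\sum z_i\phi_U(z'_i)=0$. So $K\phi_U(Z)$ is a quotient of $A$.

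The algebra $A$ is finite over $K$, and the image of $1\otimes z'$ is invertible in it for $z'\ne0$. Hence $\phi_U$, and with it each $\phi_{U^{\otimes k}}$, extends to $Q=K\otimes_ZB$. As in lemma \ref{tower}, $\phi_{U^{\otimes k}}(z')$ lies in a finite $K$-algebra. Being invertible, it is annihilated by a polynomial over $K$ with nonzero constant term. This property passes to direct sums and subquotients. So all $\phi_X$ extend to $Q$.

The description of $A$ shows that adjacent points of $K$ have the form $y|_K$ and $y\sigma_\beta^{\pm1}|_K$, with $y$ a point of $\Sp$. Put two points of $\Sp$ on one sheet if they differ by a rescaling and lie over one component. The group $W$ is transitive on the points over a given point of $K$, and it normalizes the rescalings. Hence each sheet maps onto a component. The map is injective, because $W$ contains no nontrivial rescaling. So proposition \ref{extend} applies.

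Finally, $\overline K_V$ lies in the reduced algebra $\bigoplus_\beta\Sp P^\beta$. At a point $y$ of the summand $\Sp P^\beta$ the element $\phi_V(s)$ takes the value $y\sigma_\beta(s)$. So \eqref{shift} holds for all $s\in\Sp$.
\end{proof}

\subsection{Hecke R-matrices and linear supergroups}

Let $R$ be a skew invertible R-matrix with $(R-q)(R+q^{-1})=0$, where $q$ is not a root of unity. Let $\FF$ be its RTT Hopf algebra, with $R_{V,V}=\gamma^{-1}R$. Let $B$ be the graded algebra generated by the entries of $L$ subject to $L_1RL_1R=RL_1RL_1$, with the action \eqref{phiL}. Then $B\,\sharp\,\FF$ is the Heisenberg double $\mathfrak{DG}[R,\gamma]$ of \cite{IP}. The characteristic subalgebra $Z\subset B$ is central and is generated by the elementary symmetric functions $a_k$. Put $a(t)=\sum_ka_kt^k$. We use the following known facts.

\begin{enumerate}
\item[(H1)] The matrix $R$ has a bi-rank $(m|n)$. The tensor powers of $V$ are direct sums of simple comodules $V_\lambda$, labelled by the partitions with $\lambda_{m+1}\le n$ and multiplied by the Littlewood--Richardson rule, see \cite[section 2]{DH}. Transmutation \cite{Ma} identifies $B$ linearly with the RTT bialgebra. So the entries of the matrices $L_{V_\lambda}$ form a basis of $B$.

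\item[(H2)] Put $\varepsilon_\alpha=1$ for $\alpha\le m$ and $\varepsilon_\alpha=-1$ for $m<\alpha\le m+n$. The formula $a(t)\mapsto\prod_\alpha(1+\mu_\alpha t)^{\varepsilon_\alpha}$ defines a homomorphism $Z\to\C[\mu_1,\dots,\mu_{m+n}]$. Over $\Sp=\C(\mu_1,\dots,\mu_{m+n})$ one has $\prod_\alpha(L-q^{\varepsilon_\alpha}\mu_\alpha I)=0$. See \cite{GPS1} and \cite[section 2]{GPS2}, where the variables are normalized differently.

\item[(H3)] Let $\phi,\psi:B\to\End V\otimes B$ be the homomorphisms with $\phi(L)=RL_1R$ and $\psi(L)=RL_1R^{-1}$, so that $\phi_V=\gamma^{-2k}\phi$ in degree $k$. By \cite[subsections 3.2, 3.3]{IP},
\[
\psi(z)=zI\quad(z\in Z),\qquad
\phi(a(t))=a(t)\,\frac{I+qtL}{I+q^{-1}tL}.
\]
\end{enumerate}

The algebra $Z$ is spanned by the quantum traces of the $L_{V_\lambda}$. Their images under (H2) are the hook Schur polynomials, which are linearly independent \cite{BeR}. So $Z\subset\Sp$. The numerator and the denominator of $a(t)$ are rational in its coefficients. Hence the field of fractions of $Z$ is $\Sp^W$ with $W=S_m\times S_n$. Let $P^\beta$ be the spectral projector of $L$ for the eigenvalue $q^{\varepsilon_\beta}\mu_\beta$.

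\begin{theor}\label{super}
For every skew invertible Hecke R-matrix with $q$ not a root of unity, $B$ is torsion free over $Z$, and the action of $\FF$ extends to $\Sp\otimes_ZB$. The Heisenberg double embeds in $(\Sp\otimes_ZB)\,\sharp\,\FF$, where
\[
\gamma^2\,(P^\beta T)\,\mu_\alpha=q^{2\varepsilon_\alpha\delta_{\alpha\beta}}\,\mu_\alpha\,(P^\beta T),
\qquad\alpha,\beta=1,\dots,m+n .
\]
\end{theor}

\begin{proof}
Substituting $L=q^{\varepsilon_\beta}\mu_\beta$ in (H3) replaces $\mu_\beta$ by $q^{2\varepsilon_\beta}\mu_\beta$ in $a(t)$. So \eqref{shift} holds with $\sigma_\beta(\mu_\alpha)=\gamma^{-2}q^{2\varepsilon_\alpha\delta_{\alpha\beta}}\mu_\alpha$. By proposition \ref{crit}, it remains to show that the $Z$-torsion $J$ of $B$ is zero.

The ideal $J$ is graded and does not contain $1$. For $0\ne z\in Z$ the matrices $\phi(z)$ and $\psi(z)$ are invertible over $\Sp\otimes_ZB$. Hence $\phi$ and $\psi$ send $J$ to $\End V\otimes J$.

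For $b$ of degree $k>0$ we claim that $\phi(b)-\psi(b)=\delta L$, where $\delta$ is a matrix with entries of degree $k-1$. In degree one this follows from $RL_1R-RL_1R^{-1}=(q-q^{-1})RL_1$. The general case follows by induction from
\[
(\phi-\psi)(bb')=(\phi-\psi)(b)\,\phi(b')+\psi(b)\,(\phi-\psi)(b'),
\]
because $L$ commutes with $\phi(b')$. Suppose that $J\neq0$, and let $0\ne b\in J$ be homogeneous of the least degree. Since $L$ is invertible over $\Sp\otimes_ZB$, the entries of $\delta$ lie in $J$. So $\delta=0$ and $\phi(b)=\psi(b)$.

We finish by showing that $\phi-\psi$ is injective in positive degrees. This does not involve $\gamma$, so let $\gamma=1$. For $X=V_\lambda$ we have
\[
(\phi-\psi)(L_X)=R_{X,V}\,(L_X)_1\,d,\qquad d=R_{V,X}-R_{X,V}^{-1}.
\]
By (H1) we may treat each $\lambda\neq\emptyset$ separately. Suppose that $\phi-\psi$ kills $\Tr(YL_X)$, where $0\ne Y\in\End X$. The entries of $L_X$ are linearly independent, so
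\[
\Tr_{(2)}\bigl(R_{X,V}\,F_1\,d\,Y_2\bigr)=0\qquad\text{for all }F\in\End X .
\]
Skew invertibility of $R_{X,V}$ gives $d\,Y_2=0$. The vectors $v\in X$ with $d(V\otimes v)=0$ thus form a nonzero subcomodule. Since $X$ is simple, $d=0$. That is, the double braiding of $X$ and $V$ is trivial.

This double braiding is a Jucys--Murphy operator. On the summand of $X\otimes V$ obtained by adding the box $(i,j)$ to $\lambda$ it equals $q^{2(j-i)}$. If $m>0$ we can add a box to the first row, and if $n>0$ to the first column. In either case $j\ne i$, which is a contradiction.
\end{proof}

\begin{rem}
For bi-rank $(n|0)$ we recover \eqref{IP}. The spectral completion defined in \cite{IP} by generators and relations maps to the algebra of theorem \ref{super}. So, for $q$ not a root of unity, the double $\mathfrak{DG}[R,\gamma]$ embeds in that completion as well.
\end{rem}

\subsection{Drinfeld--Jimbo quantum groups}

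Let $G$ be a connected semisimple complex group with character lattice $\Lambda$ and Weyl group $W$. Let $\FF$ be its quantized function algebra, where $q=e^h$ is not a root of unity. Denote by $V_\lambda$ the simple $U_q(\mathfrak g)$-module with highest weight $\lambda$, and put $c(\lambda)=(\lambda,\lambda+2\rho)$. We use three standard facts, see \cite{VY}.
\begin{enumerate}
\item[(D1)] The algebra $\LL$ embeds in the domain $U_q(\mathfrak g)$. It acts faithfully on the sum of all $V_\lambda$, and $L_X$ acts on $V_\lambda\otimes X$ by the double braiding.
\item[(D2)] The quantum traces span a central subalgebra $Z\cong\C[\Lambda]^W$. It acts on $V_\lambda$ by the substitution $\mu^\alpha=q^{2(\lambda+\rho,\alpha)}$.
\item[(D3)] The summands of $V_\lambda\otimes V_\omega$ have the form $V_{\lambda+\beta}$, with $\beta$ a weight of $V_\omega$. On such a summand the double braiding equals $q^{c(\lambda+\beta)-c(\lambda)-c(\omega)}$.
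\end{enumerate}
The first formula below is the known characteristic identity \cite{GZB}. The second one is the usual shift of the highest weight, realized as a relation in an algebra containing $\DD$.

\begin{cor}\label{DJ}
The action of $\FF$ extends to $\Sp\otimes_Z\LL$, and $\DD$ embeds in $(\Sp\otimes_Z\LL)\,\sharp\,\FF$. The matrices $L,T$ of any simple summand $V_\omega$ of $V$ satisfy
\[
L=\sum_\beta q^{(\beta,\beta)-c(\omega)}\mu^\beta P^\beta,\qquad
(P^\beta T)\,\mu^\alpha=q^{2(\alpha,\beta)}\mu^\alpha\,(P^\beta T),
\]
where $\alpha\in\Lambda$, and $P^\beta$ are orthogonal idempotents with sum $I$, labelled by the distinct weights $\beta$ of $V_\omega$.
\end{cor}

\begin{proof}
Put $\sigma_\beta(\mu^\alpha)=q^{2(\alpha,\beta)}\mu^\alpha$ and $\xi_\beta=q^{(\beta,\beta)-c(\omega)}\mu^\beta$. Consider the homomorphism
\[
\Sp\otimes_\C Z[t]\to\prod_\beta\Sp,\qquad
s\otimes z\,t^k\mapsto\bigl(s\,\sigma_\beta(z)\,\xi_\beta^k\bigr)_\beta .
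\]
It is surjective, since the $\xi_\beta$ are distinct. Its kernel is $W$-stable. By Galois descent the kernel is spanned over $\Sp$ by elements $\sum z_i\otimes z'_it^{k_i}$ with $z_i\in Z$.

In the representation $V_\lambda$ the matrix $\phi_{V_\omega}(z)$ becomes the action of $z$ on $V_\lambda\otimes V_\omega$. By (D2) and (D3), for an element of the kernel as above the matrix $\sum z_i\phi_{V_\omega}(z'_i)L^{k_i}$ vanishes on every summand of $V_\lambda\otimes V_\omega$. By (D1) it is zero. So the map $s\otimes zt^k\mapsto s\,\phi_{V_\omega}(z)L^k$ factors through $\prod_\beta\Sp$. This gives the idempotents $P^\beta$, the formula for $L$, and \eqref{shift} on each summand of $V$. Now apply proposition \ref{crit}.
\end{proof}

\begin{example}
For the vector representations of $SO(2k)$, $Sp(2k)$ and $SO(2k+1)$, normalize the weights by $(\epsilon_i,\epsilon_j)=\delta_{ij}$. The spectral variables are $\mu_{\pm i}=\mu^{\pm\epsilon_i}$, $1\le i\le k$, together with $\mu_0=1$ in the last case. They satisfy $\mu_i\mu_{-i}=1$ and
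\[
(P^jT)\,\mu_i=q^{2(\delta_{i,j}-\delta_{i,-j})}\,\mu_i\,(P^jT).
\]
\end{example}

\appendix

\section{Two lemmas for subsection \ref{weights}}

In both lemmas we consider a random walk on a directed graph, possibly with loops and multiple edges. Finitely many edges leave each vertex, and their probabilities $p_e$ are positive.

\begin{lem}\label{lemA}
Suppose that $p_e\ge\epsilon>0$ for all edges, and that there is an edge $x'\to x$ whenever there is an edge $x\to x'$. Let the edges carry real labels $\ell_e$ such that, for all vertices $x,x''$ and all $s\in\RR$,
\[
\sum p_ep_{e'}(\ell_{e'}-\ell_e)=0,
\]
the sum being over the paths $(e,e')$ from $x$ to $x''$ with $\ell_e+\ell_{e'}=s$. Then, for any starting vertex, the labels of all steps of the walk have the same distribution.
\end{lem}

\begin{proof}
Let $\ell_i$ be the label of the $i$-th step. Let $a\ge1$, and let $g$ be a monomial in the labels of steps other than $i$ and $i+1$. Conditioning on those other steps and using the hypothesis, we get
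\[
\EE\bigl[(\ell_{i+1}-\ell_i)(\ell_i+\ell_{i+1})^{a-1}g\bigr]=0 .
\]
Expanding gives
\begin{equation}\label{move}
\EE[\ell_{i+1}^a\,g]-\EE[\ell_i^a\,g]=\sum_{0<j<a}c_{aj}\,\EE[\ell_i^j\ell_{i+1}^{a-j}g]
\end{equation}
with universal constants $c_{aj}$. The right-hand side vanishes for $a=2$.

We first show that the labels are bounded. By \eqref{move}, $m_k=\EE[\ell_{i_1}^2\cdots\ell_{i_k}^2]$ does not depend on $i_1<\dots<i_k$. Let $A$ be the maximum of $\ell_1^2$. Taking $i_1=1$ gives $m_k\le Am_{k-1}$, so $m_k\le A^k$. Let $e$ be an edge whose origin can be reached in $j$ steps. With probability at least $\epsilon^{j+2k}$ the walk goes there and then, $k$ times, passes $e$ and returns. Hence $\epsilon^{j+2k}\ell_e^{2k}\le A^k$ for all $k$, and $\ell_e^2\le A/\epsilon^2$.

Now fix $n$. We prove by descending induction on $r$ that the moments
\[
\EE[\ell_{i_1}^{a_1}\cdots\ell_{i_r}^{a_r}],\qquad a_j\ge1,\quad a_1+\dots+a_r=n,
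\]
do not depend on the positions $i_1<\dots<i_r$. For $r>n$ there is nothing to prove. Suppose that $i_j$ can be increased by one without meeting $i_{j+1}$. By \eqref{move} the moment then changes by a combination of moments with $r+1$ factors. By the induction hypothesis this change is a constant $d_j$, independent of the positions. So the moment equals $d_0+\sum_jd_ji_j$. It is bounded on the set of all increasing sequences, hence $d_1=\dots=d_r=0$.

The case $r=1$ shows that all $\ell_i$ have the same moments. Each of them takes finitely many values, so they have the same distribution.
\end{proof}

The next proof uses two classical ideas. One is that a matrix commuting with its derivative has constant eigenspaces under suitable conditions \cite{Go}. The other is the logarithmic convexity of the Perron eigenvalue \cite{Ki}.

\begin{lem}\label{lemB}
Let the graph be finite and strongly connected, with labels $w_e,b_e\in\RR^d$ and $c_e\in\RR$. Suppose that the set $\Sigma$ of labels $w_e$ of the edges leaving a vertex does not depend on the vertex, spans $\RR^d$, and satisfies $\Sigma=-\Sigma$. Suppose that for all vertices $i,j$ and all real functions $f$,
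\begin{equation}\label{hypB}
\sum p_ep_{e'}(w_{e'}-w_e)\,
f\bigl(w_e+w_{e'},\ b_e+b_{e'},\ c_e+c_{e'}+b_e\cdot w_{e'}\bigr)=0,
\end{equation}
the sum being over the paths $(e,e')$ from $i$ to $j$. For a closed path $\pi$ let $w_\pi,b_\pi$ be the sums of the labels along it. Then the $w_\pi$ span $\RR^d$, and there is a symmetric matrix $B$ such that $b_\pi=Bw_\pi$ for all $\pi$.
\end{lem}

\begin{proof}
Given $s\in\Sigma$, follow edges with $w_e=s$ until a vertex repeats. This produces a closed path for which $w_\pi$ is a positive multiple of $s$. So the $w_\pi$ span $\RR^d$.

For $\theta,\eta\in\RR^d$ define matrices
\[
N_{ij}=\sum_{e:i\to j}p_e\exp(\theta\cdot w_e+\eta\cdot b_e),\qquad
M_{ij}=\sum_{e:i\to j}p_e\,c_e\exp(\theta\cdot w_e+\eta\cdot b_e).
\]
The matrix $N$ is nonnegative and irreducible. Its Perron eigenvalue $\rho$ is simple, so it is analytic in $(\theta,\eta)$. The function
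\[
\varphi=\log\rho=\lim_{k\to\infty}\tfrac1k\log\sum_{i,j}(N^k)_{ij}
\]
is convex. Subscripts $\theta_a,\eta_k$ will denote partial derivatives.

Take $f(w,b,c)=\exp(\theta\cdot w+\eta\cdot b)$ in \eqref{hypB}. This gives $NN_{\theta_a}=N_{\theta_a}N$. So a right Perron vector $v$ is an eigenvector of $N_{\theta_a}$. The eigenvalue is $\rho_{\theta_a}$, by first order perturbation theory. Differentiating $Nv=\rho v$ we find $(N-\rho)v_{\theta_a}=0$. Thus the line of $v$ does not depend on $\theta$, and the same holds on the left. Choose positive left and right Perron vectors $u(\eta),v(\eta)$ with $uv=1$. Then
\[
\rho=uNv=\sum_{s\in\Sigma}\rho_s(\eta)\,e^{\theta\cdot s},\qquad\rho_s(\eta)>0 .
\]
It follows that for fixed $\eta$ the moment map $\theta\mapsto x=\nabla_\theta\varphi$ is an analytic diffeomorphism onto the interior $\Delta$ of the convex hull of $\Sigma$. The set $\Delta$ is a symmetric neighbourhood of $0$. Put also $y=\nabla_\eta\varphi$.

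Now take $f(w,b,c)=c\exp(\theta\cdot w+\eta\cdot b)$ in \eqref{hypB}. This gives
\[
[M,N_{\theta_a}]+[N,M_{\theta_a}]
+\sum_k\bigl(N_{\eta_k}N_{\theta_a\theta_k}-N_{\theta_a\eta_k}N_{\theta_k}\bigr)=0 .
\]
Multiply by $u$ on the left and by $v$ on the right. The commutators drop out. The $\theta$-derivatives of $N$ act on $v$ by the corresponding derivatives of $\rho$. Also $uN_{\eta_k}v=\rho_{\eta_k}$, and hence $uN_{\theta_a\eta_k}v=\rho_{\theta_a\eta_k}$. We obtain
\[
\sum_k(\rho_{\eta_k}\rho_{\theta_a\theta_k}-\rho_{\theta_a\eta_k}\rho_{\theta_k})=0 .
\]
Since $\nabla_\theta\rho=\rho x$ and $\nabla_\eta\rho=\rho y$, this says that $y\cdot dx=x\cdot dy$ at fixed $\eta$.

Regard $y$ as a function of $x\in\Delta$ and put $\Phi=\frac12\,x\cdot y$. Then $d\Phi=y\cdot dx$. So $y=\nabla\Phi$ and $x\cdot\nabla\Phi=2\Phi$. An analytic function on $\Delta$ satisfying this Euler equation is a quadratic form. Hence $y=B(\eta)x$ with a symmetric matrix $B(\eta)$.

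We show that $B(\eta)$ is constant. Given $\eta,\eta'$ and $x\in\Delta$, let $z=(\theta,\eta)$ and $z'=(\theta',\eta')$ be the points at which $\nabla_\theta\varphi=x$. By convexity,
\[
0\le\bigl(\nabla\varphi(z)-\nabla\varphi(z')\bigr)\cdot(z-z')
=(\eta-\eta')\cdot\bigl(B(\eta)-B(\eta')\bigr)x .
\]
The same holds for $-x$, so this expression vanishes. Then $\varphi$ is affine on the segment $[z,z']$, and its supporting hyperplane at $z$ also supports it at $z'$. Therefore $\nabla\varphi(z)=\nabla\varphi(z')$, which gives $B(\eta)x=B(\eta')x$.

We have proved that $\nabla_\eta\varphi=B\nabla_\theta\varphi$ with a constant symmetric matrix $B$. Hence $\varphi(-B\eta,\eta)$ does not depend on $\eta$. For a closed path $\pi$ of length $k$ through a vertex $i$, the inequality $\rho^k\ge(N^k)_{ii}$ gives
\[
k\,\varphi(-B\eta,\eta)\ge\sum_{e\in\pi}\log p_e+\eta\cdot(b_\pi-Bw_\pi).
\]
As $\eta$ is arbitrary, $b_\pi=Bw_\pi$.
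\end{proof}

\begin{thebibliography}{GPS2}

\bibitem[AF]{AF} A.~Alekseev, L.~Faddeev, \emph{$(T^*G)_t$: a toy model for conformal field theory}, Comm. Math. Phys. \textbf{141} (1991), 413--422.

\bibitem[AM]{AM} G.~Anderson, G.~Moore, \emph{Rationality in conformal field theory}, Comm. Math. Phys. \textbf{117} (1988), 441--450.

\bibitem[BR]{BR} S.~Baseilhac, P.~Roche, \emph{Unrestricted quantum moduli algebras, II: Noetherianity and simple fraction rings at roots of 1}, SIGMA \textbf{20} (2024), 047; arXiv:2106.04136.

\bibitem[BeR]{BeR} A.~Berele, A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[DFO]{DFO} Yu.~Drozd, V.~Futorny, S.~Ovsienko, \emph{Harish-Chandra subalgebras and Gelfand--Zetlin modules}, in: Finite Dimensional Algebras and Related Topics, Kluwer, 1994, 79--93.

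\bibitem[DH]{DH} N.\,P.~Dung, P.\,H.~Hai, \emph{On the Poincar\'e series of quadratic algebras associated to Hecke symmetries}, arXiv:math/0305116.

\bibitem[E]{E} P.~Etingof, \emph{On Vafa's theorem for tensor categories}, Math. Res. Lett. \textbf{9} (2002), 651--657; arXiv:math/0207007.

\bibitem[EV]{EV} P.~Etingof, A.~Varchenko, \emph{Exchange dynamical quantum groups}, Comm. Math. Phys. \textbf{205} (1999), 19--52; arXiv:math/9801135.

\bibitem[Go]{Go} S.~Goff, \emph{Hermitian function matrices which commute with their derivative}, Linear Algebra Appl. \textbf{36} (1981), 33--40.

\bibitem[GZB]{GZB} M.~Gould, R.~Zhang, A.~Bracken, \emph{Generalized Gel'fand invariants and characteristic identities for quantum groups}, J. Math. Phys. \textbf{32} (1991), 2298--2303.

\bibitem[GPS1]{GPS1} D.~Gurevich, P.~Pyatov, P.~Saponov, \emph{The $GL(m|n)$ type quantum matrix algebras II: the structure of the characteristic subalgebra and its spectral parameterization}, arXiv:math/0508506.

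\bibitem[GPS2]{GPS2} D.~Gurevich, P.~Pyatov, P.~Saponov, \emph{Spectral parameterization for the power sums of quantum supermatrix}, arXiv:0805.0177.

\bibitem[GSZ]{GSZ} D.~Gurevich, P.~Saponov, M.~Zaitsev, \emph{Representations of spectrum of $GL(m)$ type quantum matrices}, arXiv:2601.11306.

\bibitem[IP]{IP} A.~Isaev, P.~Pyatov, \emph{Spectral extension of the quantum group cotangent bundle}, Comm. Math. Phys. \textbf{288} (2009), 1137--1179; arXiv:0812.2225.

\bibitem[KS]{KS} A.~Kalmykov, P.~Safronov, \emph{A categorical approach to dynamical quantum groups}, arXiv:2008.09081.

\bibitem[Ki]{Ki} J.\,F.\,C.~Kingman, \emph{A convexity property of positive matrices}, Quart. J. Math. \textbf{12} (1961), 283--284.

\bibitem[Ma]{Ma} S.~Majid, \emph{Foundations of Quantum Group Theory}, Cambridge University Press, 1995.

\bibitem[MR]{MR} J.~McConnell, J.~Robson, \emph{Noncommutative Noetherian Rings}, Amer. Math. Soc., 2001.

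\bibitem[OP]{OP} O.~Ogievetsky, P.~Pyatov, \emph{Orthogonal and symplectic quantum matrix algebras and Cayley--Hamilton theorem for them}, arXiv:math/0511618.

\bibitem[STS]{STS} M.~Semenov-Tian-Shansky, \emph{Poisson--Lie groups. The quantum duality principle and the twisted quantum double}, Theoret. and Math. Phys. \textbf{93} (1992), 1292--1307.

\bibitem[SV]{SV} S.~Skryabin, F.~Van Oystaeyen, \emph{The Goldie theorem for $H$-module algebras}, J. Algebra \textbf{305} (2006), 292--320.

\bibitem[Va]{Va} C.~Vafa, \emph{Toward classification of conformal theories}, Phys. Lett. B \textbf{206} (1988), 421--426.

\bibitem[VY]{VY} C.~Voigt, R.~Yuncken, \emph{Complex Semisimple Quantum Groups and Representation Theory}, Lecture Notes in Math. \textbf{2264}, Springer, 2020.

\end{thebibliography}

\end{document}
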